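\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathbb{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Orbits closeness via two convergent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Rousseau and Todd that
the power law for the shortest distance between two orbits passes from an
inducing scheme to the original system. Each of the two inequalities comes from
a nonnegative series with finite integral, and neither ergodicity nor any
ergodic theorem is used. The argument also applies to flows.
\end{abstract}

\maketitle

\section{Introduction}

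Much of the quantitative theory of recurrence describes how fast a typical
orbit approaches a target. When the target is a second orbit, one obtains a
dynamical version of the longest common substring problem \cite{AW}.

Let $T$ be a transformation of a metric space $(X,d)$ which preserves a Borel
probability measure $\mu$. Barros, Liao and Rousseau \cite{BLR} considered
\[
\m_{T,n}(x,y):=\min_{0\le i,j<n}d(T^ix,T^jy)
\]
and compared its decay with the \emph{lower correlation dimension}
\[
\underline C_\mu:=\liminf_{r\to0}\frac{\log\int\mu(B(x,r))\,d\mu(x)}{\log r}.
\]
When this is a true limit, it is called the \emph{correlation dimension} and is
written $C_\mu$. Their first result, \cite[Theorem 1]{BLR}, needs no assumption
on the dynamics.

\begin{theorem}\label{thm:upper}
If $\underline C_\mu>0$, then
\[
\limsup_{n\to\infty}\frac{\log\m_{T,n}(x,y)}{-\log n}\le\frac{2}{\underline C_\mu}
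\qquad\mu\times\mu\text{-a.e. }x,y.
\]
\end{theorem}

Under exponential mixing and some regularity conditions, they also obtained the
matching bound
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac{\log\m_{T,n}(x,y)}{-\log n}\ge\frac{2}{C_\mu}
\qquad\mu\times\mu\text{-a.e. }x,y;
\end{equation}
see \cite{GRS,KKPT} for extensions and refinements. Rousseau and Todd
\cite[Theorem 2.1]{RT} then reached slowly mixing systems, by showing that it is
enough to check \eqref{eq:lower} for an inducing scheme with the same
correlation dimension.

Their proof quotes Theorem~\ref{thm:upper}, which is established by counting
close pairs, applying the Borel--Cantelli Lemma along a subsequence and
interpolating. For the other inequality, it applies Birkhoff's Ergodic Theorem
to the inducing time, passes to sets on which the convergence is uniform, and
uses ergodicity to bring typical points into these sets after a controlled
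delay.

In this paper we prove their theorem, together with Theorem~\ref{thm:upper},
without any of these steps. The only tool is that \emph{a nonnegative series
with finite integral converges almost everywhere}. We apply it once to inverse
powers of distances, and once to inducing times. Each series gives a bound valid
for all $n$ at once, and typical points are handled directly by the formula
which defines the projected measure. Section~\ref{sec:main} contains the whole
proof, and Section~\ref{sec:flows} adapts it to flows.

The ingredients have precedents. The comparison of induced orbits with original
orbits is the central idea of \cite{RT}, and was used earlier for return and
hitting times, for example in \cite{BSTV,GP}. The link between correlation
dimension and energy integrals is classical \cite{HK,SY}, as is summation
against the weights $m^{-p}$. The closest relative of our first series is in the
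proof of \cite[Theorem 2.1(b)]{KKPT}, where counts of close pairs are summed
over dyadic blocks to obtain a finer form of Theorem~\ref{thm:upper}.

\section{Main result and proof in discrete time}\label{sec:main}

\subsection{The main theorem for inducing schemes}

As usual, all sets and maps are measurable. This includes $d$ on $X\times X$
(automatic if $X$ is separable), so that
$\int\mu(B(x,r))\,d\mu(x)=(\mu\times\mu)(d<r)$. We set $\log0=-\infty$,
$2/0=\infty$ and $0^{-s}=\infty$ for $s>0$.

An \emph{inducing scheme} $(Y,F,\mu_F)$ for $(X,T,\mu)$ consists of a set
$Y\subset X$, a map $F=T^\tau:Y\to Y$ with \emph{inducing time}
$\tau:Y\to\N\cup\{\infty\}$, and an $F$-invariant probability measure $\mu_F$
such that $\bar\tau:=\int\tau\,d\mu_F<\infty$ and
\begin{equation}\label{eq:proj}
\mu(A)=\frac1{\bar\tau}\sum_{k\ge0}
\mu_F\{u\in Y:\ \tau(u)>k,\ T^ku\in A\}.
\end{equation}
In \cite{RT}, $\tau$ is constant on the pieces $Y_i$ of a partition, and
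\eqref{eq:proj} is written with its terms grouped by these pieces. All iterates
of $F$ are defined $\mu_F$-almost everywhere, and $F^nu=T^{\tau_n(u)}u$, where
$\tau_n(u):=\sum_{m=0}^{n-1}\tau(F^mu)$.

\begin{theorem}[Rousseau--Todd]\label{thm:main}
If \eqref{eq:lower} holds for an inducing scheme $(Y,F,\mu_F)$ with
$C_{\mu_F}=C_\mu$, then
\[
\lim_{n\to\infty}\frac{\log\m_{T,n}(x,y)}{-\log n}=\frac2{C_\mu}
\qquad\mu\times\mu\text{-a.e. }x,y.
\]
\end{theorem}

\begin{remark}
The second half of the proof works for any $\beta\in[0,\infty]$: an almost sure
lower bound $\beta$ for the liminf passes from $F$ to $T$. So it also gives
\cite[Remark 2.2]{RT}, where the correlation dimension need not exist.
\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and \ref{thm:main}]
Fix $p>1$ and write $\zeta(p)=\sum_{m\ge1}m^{-p}<\infty$.

\smallskip
\emph{The upper bound.} If $\underline C_\mu=0$ there is nothing to prove, so
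take $0<s<s'<\underline C_\mu$. Then $(\mu\times\mu)(d<r)\le r^{s'}$ for small
$r$, and hence
\[
I_s:=\iint d(x,y)^{-s}\,d\mu(x)\,d\mu(y)
=\int_0^\infty(\mu\times\mu)(d<t^{-1/s})\,dt<\infty.
\]
Since each map $T^i\times T^j$ preserves $\mu\times\mu$, the series
\[
E(x,y):=\sum_{i,j\ge0}\frac{d(T^ix,T^jy)^{-s}}{(i+1)^p(j+1)^p}
\]
has integral $\zeta(p)^2I_s$, so it is finite almost everywhere. Keeping only a
term at which the minimum $\m_{T,n}(x,y)$ is attained, we get
\[
\m_{T,n}(x,y)^{-s}\le n^{2p}E(x,y)\qquad\text{for all }n.
\]
Taking logarithms, the limsup in Theorem~\ref{thm:upper} is at most $2p/s$
almost everywhere.

\smallskip
\emph{The lower bound.} Put $\beta=2/C_{\mu_F}$, and denote by $e_T(x,y)$ the
liminf in \eqref{eq:lower} and by $e_F$ its analogue for $F$. Since $F$
preserves $\mu_F$, the series
\[
R(u):=\sum_{m\ge0}\frac{\tau(F^mu)}{(m+1)^p}
\]
has integral $\zeta(p)\bar\tau$. Keeping only its first $n$ terms, we get
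$\tau_n(u)\le n^pR(u)$ for all $n$. Call $(u,v)\in Y\times Y$ \emph{good} if
$K:=\max\{R(u),R(v)\}<\infty$ and $e_F(Fu,Fv)\ge\beta$. By the hypothesis and
the invariance of $\mu_F$, almost every pair is good.

Let $(u,v)$ be good, and let $x=T^ku$ and $y=T^lv$ with $0\le k<\tau(u)$ and
$0\le l<\tau(v)$. For $1\le m\le n$ we have $F^mu=T^{\tau_m(u)-k}x$ with
$0<\tau_m(u)-k\le Kn^p$, and likewise for $v$ and $y$. Therefore
\[
\m_{T,N}(x,y)\le\m_{F,n}(Fu,Fv)\qquad\text{whenever }N>Kn^p.
\]
For large $N$ choose $n=\lfloor(N/(2K))^{1/p}\rfloor$. Then
$\log n/\log N\to1/p$, so $e_T(x,y)\ge\beta/p$.

Finally, let $B=\{e_T<\beta/p\}$. Applying \eqref{eq:proj} in each coordinate,
\begin{equation}\label{eq:proj2}
(\mu\times\mu)(B)=\frac1{\bar\tau^2}\sum_{k,l\ge0}(\mu_F\times\mu_F)
\bigl\{(u,v):\tau(u)>k,\ \tau(v)>l,\ (T^ku,T^lv)\in B\bigr\}.
\end{equation}
We have just shown that no set on the right contains a good pair. Hence
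$e_T\ge\beta/p$ almost everywhere.

\smallskip
Letting $p\downarrow1$ and $s\uparrow\underline C_\mu$ along sequences gives
Theorem~\ref{thm:upper} and the bound $e_T\ge2/C_{\mu_F}$ almost everywhere.
As $C_{\mu_F}=C_\mu$, Theorem~\ref{thm:main} follows.
\end{proof}

\subsection{What is required of the scheme}

Neither $\mu$ nor $\mu_F$ has to be ergodic, $\tau$ need not be a first return
time, and the partition $\{Y_i\}_i$ is never used. Expansion plays no role
either, so Theorem~\ref{thm:main} applies to the hyperbolic inducing schemes of
Young \cite{Y} once \eqref{eq:lower} is known for $(Y,F,\mu_F)$. The variant
\cite[Theorem 2.3]{RT} places this hypothesis on the quotient of $F$ along
stable leaves. Passing from the quotient to $F$ is a separate question about
the induced system, which we do not treat here.

\section{Orbits closeness in continuous time}\label{sec:flows}

The same argument gives \cite[Theorem 4.1]{RT}, and \cite[Theorem 4.2]{RT} with
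the hypothesis placed on the Poincar\'e map itself. Let $(\Psi_t)_t$ be a flow
on $X$ preserving a probability measure $\nu$. Suppose that for some $V\ge0$,
some $L\ge1$ and all $t\ge0$,
\[
d(x,\Psi_tx)\le Vt\qquad\text{and}\qquad d(\Psi_tx,\Psi_ty)\le L^td(x,y),
\]
and set $\m_{\Psi,t}(x,y):=\inf_{0\le a,b<t}d(\Psi_ax,\Psi_by)$. A
\emph{Poincar\'e map} will mean a map $F=\Psi_\tau:Y\to Y$, where $Y\subset X$
and $\tau:Y\to(0,\infty)$, with an invariant probability measure $\mu_F$ such
that $\bar\tau=\int\tau\,d\mu_F<\infty$ and
\[
\nu(A)=\frac1{\bar\tau}\int_0^\infty
\mu_F\{u\in Y:\ \tau(u)>k,\ \Psi_ku\in A\}\,dk.
\]

\begin{theorem}
If $\underline C_\nu>1$, then
\[
\limsup_{t\to\infty}\frac{\log\m_{\Psi,t}(x,y)}{-\log t}
\le\frac2{\underline C_\nu-1}\qquad\nu\times\nu\text{-a.e. }x,y.
\]
If \eqref{eq:lower} holds for a Poincar\'e map with $C_\nu=C_{\mu_F}+1$, then
the limit exists and equals $2/(C_\nu-1)$ almost everywhere.
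\end{theorem}

\begin{proof}
Take $p>1$ and $1<s<\underline C_\nu$. As before, $d^{-s}$ is
$\nu\times\nu$-integrable, so by invariance
\[
E(x,y):=\int_0^\infty\!\!\int_0^\infty
\frac{d(\Psi_ax,\Psi_by)^{-s}}{(a+1)^p(b+1)^p}\,da\,db
\]
is integrable, and thus finite almost everywhere. Suppose that
$\m_{\Psi,t}(x,y)<r\le1$, and choose $0\le a_0,b_0<t$ with
$d(\Psi_{a_0}x,\Psi_{b_0}y)<r$. The pairs $(a,b)=(a_0+h,b_0+h+q)$ with
$h\in[0,1]$ and $q\in[0,r]$ fill a parallelogram of area $r$ inside
$[0,t+2]^2$, on which $d(\Psi_ax,\Psi_by)\le(L+V)r$. Keeping only this part of
the integral and letting $r\downarrow\m_{\Psi,t}(x,y)$, we get
\[
\m_{\Psi,t}(x,y)^{1-s}\le(L+V)^s(t+3)^{2p}E(x,y)
\qquad\text{whenever }\m_{\Psi,t}(x,y)<1.
\]
So the limsup is at most $2p/(s-1)$ almost everywhere. Now let $p\downarrow1$
and $s\uparrow\underline C_\nu$ along sequences.

The lower bound in Section~\ref{sec:main} did not use that $\tau$, $k$, $l$ and
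$N$ are integers. Replacing $T^k$ by $\Psi_k$, $\mu$ by $\nu$ and the sum in
\eqref{eq:proj2} by an integral, it shows that the liminf is at least
$2/C_{\mu_F}=2/(C_\nu-1)$ almost everywhere.
\end{proof}

\begin{thebibliography}{KKPT}

\bibitem[AW]{AW} R. Arratia and M. S. Waterman,
\emph{An Erd\H{o}s--R\'enyi law with shifts},
Adv. Math. \textbf{55} (1985), 13--23.

\bibitem[BLR]{BLR} V. Barros, L. Liao and J. Rousseau,
\emph{On the shortest distance between orbits and the longest common substring
problem}, Adv. Math. \textbf{344} (2019), 311--339.

\bibitem[BSTV]{BSTV} H. Bruin, B. Saussol, S. Troubetzkoy and S. Vaienti,
\emph{Return time statistics via inducing},
Ergodic Theory Dynam. Systems \textbf{23} (2003), 991--1013.

\bibitem[GP]{GP} S. Galatolo and M. J. Pacifico,
\emph{Lorenz-like flows: exponential decay of correlations for the Poincar\'e
map, logarithm law, quantitative recurrence},
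Ergodic Theory Dynam. Systems \textbf{30} (2010), 1703--1737.

\bibitem[GRS]{GRS} S. Gou\"ezel, J. Rousseau and M. Stadlbauer,
\emph{Minimal distance between random orbits},
Probab. Theory Related Fields \textbf{189} (2024), 811--847.

\bibitem[HK]{HK} B. R. Hunt and V. Yu. Kaloshin,
\emph{How projections affect the dimension spectrum of fractal measures},
Nonlinearity \textbf{10} (1997), 1031--1046.

\bibitem[KKPT]{KKPT} M. Kirsebom, P. Kunde, T. Persson and M. Todd,
\emph{Almost sure orbits closeness}, arXiv:2510.13277.

\bibitem[RT]{RT} J. Rousseau and M. Todd,
\emph{Orbits closeness for slowly mixing dynamical systems},
Ergodic Theory Dynam. Systems \textbf{44} (2024); arXiv:2209.06594.

\bibitem[SY]{SY} T. D. Sauer and J. A. Yorke,
\emph{Are the dimensions of a set and its image equal under typical smooth
functions?}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 941--956.

\bibitem[Y]{Y} L.-S. Young,
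\emph{Statistical properties of dynamical systems with some hyperbolicity},
Ann. of Math. (2) \textbf{147} (1998), 585--650.

\end{thebibliography}

\end{document}
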